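\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathbb R}
\newcommand{\Ca}{\mathbb C}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The exact range of low frequency $L^p$--$L^q$ estimates for long range perturbations in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For perturbations $P$ of the Laplacian in divergence form decaying like $|x|^{-\mu}$, we find all the pairs $(p,q)$ for which $(P-z)^{-1}$ must obey the Euclidean $L^p\to L^q$ bound for bounded $z$. The answer depends on $\mu$. The whole Euclidean range survives if and only if $\mu\geq1$, and the Kenig--Ruiz--Sogge range if and only if $\mu\geq (d-1)/(d+3)$.
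\end{abstract}

\section{Introduction and main results}

Let $d\geq2$ and let
$$ P=-\dv\big(G(x)\nabla\big) $$
act on $L^2(\Ra^d)$. Here $G$ is smooth, takes its values in real symmetric matrices and satisfies, for some $\Lambda_\pm>0$ and $\mu>0$,
\begin{equation}\label{hyp}
\Lambda_-\leq G(x)\leq\Lambda_+,\qquad |\partial^\alpha(G(x)-I_d)|\leq C_\alpha\scal{x}^{-\mu-|\alpha|}\quad\text{for all }\alpha .
\end{equation}
We study $(P-z)^{-1}$ for bounded $z$, and in particular near the threshold $0$. Nothing is assumed about the geodesic flow.

For $d\geq3$, Bouclet \cite{Bo1} proved that $\scal{x}^{-s}(P-z)^{-1}\scal{x}^{-s}$ stays bounded on $L^2$ as $z\to0$ if $s>2$. This was lowered to $s>1$ by Bony and H\"afner \cite{BH}, and to the optimal value $s=1$ by Bouclet and Royer \cite{BR}. Sharp bounds for powers of the resolvent are due to Bouclet and Burq \cite{BB}.

For $P=-\Delta$ much more is true, since the weights can be removed. The estimate
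\begin{equation}\label{main}
\|(P-z)^{-1}\|_{L^p\to L^q}\leq C|z|^{\frac d2\left(\frac1p-\frac1q\right)-1},\qquad z\in\Ca\setminus[0,\infty),\quad |z|\leq\Lambda,
\end{equation}
then holds if and only if
\begin{equation}\label{eucl}
p',q>\frac{2d}{d-1},\qquad \frac2{d+1}\leq\frac1p-\frac1q\leq\frac2d,\qquad (p,q)\neq(1,\infty),
\end{equation}
where $p'$ is the conjugate exponent of $p$. This goes back to Kenig, Ruiz and Sogge \cite{KRS} on the line $1/p-1/q=2/d$ and to Guti\'errez \cite{Gu} off this line; see \cite{KL} for a complete account, including $d=2$.

Less is known for variable metrics. Guillarmou and Hassell \cite{GH} proved (\ref{main}) for dual exponents, $q=p'$, on asymptotically conic manifolds of dimension $d\geq3$ whose metric has a smooth expansion in $1/|x|$. For nontrapping long range metrics, the dual pair $q=p'=2d/(d-2)$ can be reached through the endpoint Strichartz estimates of Tataru \cite{Ta} and Marzuola, Metcalfe and Tataru \cite{MMT}; see also \cite{BM} for Strichartz estimates at low frequency. Non dual pairs have been treated for potentials of critical decay \cite{Mi,MZZ}. For metrics, the obstacle is that even a small perturbation refocuses geodesics. The resulting loss in $L^1\to L^\infty$ decay on asymptotically conic manifolds was recently quantified by Jia and Zhang \cite{JZ}.

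In this paper we determine which part of (\ref{eucl}) survives under the sole assumption (\ref{hyp}). Set
$$ \sigma(r)=\frac{d+1}{r}-\frac{d-1}{2},\qquad q_0=\frac{2(d+1)}{d-1},\qquad p_0=q_0' . $$
Thus $\sigma$ vanishes at the Stein--Tomas exponent $q_0$, and the inequality $1/p-1/q\geq2/(d+1)$ reads $\sigma(p')+\sigma(q)\leq0$.

\begin{theo}\label{th1}
Let $d\geq2$ and let $G$ satisfy (\ref{hyp}) with $0<\mu\leq1$. Assume that $(p,q)$ satisfies (\ref{eucl}) and
\begin{equation}\label{lens}
\sigma(q)+\mu\,\sigma(p')\leq0,\qquad \sigma(p')+\mu\,\sigma(q)\leq0 .
\end{equation}
Then, for every $\Lambda>0$, there exists $C$ such that (\ref{main}) holds.
\end{theo}

For $\mu=1$, (\ref{lens}) is contained in (\ref{eucl}), so we obtain the full Euclidean range for all $\mu\geq1$. For $\mu<1$ it is a real restriction, and the next result shows that it cannot be relaxed.

\begin{theo}\label{th2}
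\emph{(i)} For any $G$ satisfying (\ref{hyp}), the estimate (\ref{main}) implies (\ref{eucl}).

\noindent\emph{(ii)} Let $0<\mu<1$. There is a scalar $G$ satisfying (\ref{hyp}) with the following property. For every $\lambda>0$ there is a sequence $z_j\to\lambda^2$, with $\im z_j>0$, such that
$$ \|(P-z_j)^{-1}\|_{L^p\to L^q}\geq c_{p,q}\,(\im z_j)^{-\frac12(\sigma(q)+\mu\sigma(p'))},\qquad 1\leq p,q\leq\infty , $$
with $c_{p,q}>0$. For this $G$ and any $\Lambda>0$, (\ref{main}) holds if and only if (\ref{eucl}) and (\ref{lens}) hold.
\end{theo}

In this example $G-I_d$ and $x\cdot\nabla G$ can be taken uniformly small, so the failure is unrelated to trapping. On the line where (\ref{main}) is uniform in $z$, we get the following.

\begin{coro}\label{cor1}
Let $d\geq3$ and $\mu>0$. The resolvent is bounded from $L^p$ to $L^q$, uniformly for bounded $z\notin[0,\infty)$, for all $G$ satisfying (\ref{hyp}) and all $(p,q)$ with
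$$ \frac1p-\frac1q=\frac2d,\qquad \frac{2d}{d+3}<p<\frac{2d}{d+1}, $$
if and only if $\mu\geq\frac{d-1}{d+3}$.
\end{coro}

\begin{coro}\label{cor2}
Let $d\geq3$ and let $G$ satisfy (\ref{hyp}) for some $\mu>0$. Then, for all $w_1,w_2$ in the weak Lebesgue space $L^{d,\infty}$,
$$ \|w_1(P-z)^{-1}w_2\|_{L^2\to L^2}\leq C_\Lambda\|w_1\|_{L^{d,\infty}}\|w_2\|_{L^{d,\infty}},\qquad z\notin[0,\infty),\quad |z|\leq\Lambda . $$
\end{coro}

The choice $w_1=w_2=\scal{x}^{-1}$ gives back the main theorem of \cite{Bo1}, with the optimal weight of \cite{BR}.

\medskip

Let us explain where (\ref{lens}) comes from. A beam of frequency $1$, unit flux and width $w$ keeps its shape over a length $w^2$. Its $L^q$ norm there is $w^{\sigma(q)}$, and it is emitted by a source of $L^p$ norm $w^{-\sigma(p')}$. In flat space this is Knapp's example. At distance $\ell$ from the origin, however, (\ref{hyp}) leaves room for a lens of diameter $\ell$ and focal length $\ell^{1+\mu}$. Such a lens turns a beam of initial width $\ell^\mu$ into a beam of width $\ell$, and the quotient of the two norms becomes $\ell^{\sigma(q)+\mu\sigma(p')}$.

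The proof of Theorem \ref{th1} shows that nothing worse can occur. We follow a wave with an incoming parametrix up to a hyperplane transverse to its direction, and with an outgoing one afterwards. If the source is at distance $L$ from the hyperplane and the observer is farther away, we split the hyperplane at the radius $L^{1/(1+\mu)}$. Outside this radius the metric is too weak to focus, and the free decay rate persists. Inside, the wave must go through a small aperture, and this gives exactly (\ref{lens}).

This splitting (Section \ref{seccross}) and the lens (Subsection \ref{seclens}) are the new ingredients. The other tools are Mourre theory \cite{Mo,Ge}, the Isozaki--Kitada parametrix \cite{IK}, which was adapted to low frequencies in \cite{BM}, and a summation device of Bourgain \cite{Bou}.

\section{Properties of the rescaled operator}\label{secresc}

Let $P_\lambda=-\dv(G(x/\lambda)\nabla)$ and $R_\lambda=(P_\lambda+1)^{-1}$, and let $R_0=(1-\Delta)^{-1}$. A dilation gives
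\begin{equation}\label{scaling}
\|(P-\lambda^2z)^{-1}\|_{L^p\to L^q}=\lambda^{d\left(\frac1p-\frac1q\right)-2}\|(P_\lambda-z)^{-1}\|_{L^p\to L^q}.
\end{equation}
We shall use the iterated resolvent identity
\begin{equation}\label{iter}
(P_\lambda-z)^{-1}=\sum_{k=1}^{2m}(z+1)^{k-1}R_\lambda^k+(z+1)^{2m}R_\lambda^m(P_\lambda-z)^{-1}R_\lambda^m .
\end{equation}
By \cite{Ar}, the kernel of $e^{-\tau P_\lambda}$ is at most $C\tau^{-d/2}e^{-c|x-y|^2/\tau}$, with constants depending only on $d$ and $\Lambda_\pm$. Hence the kernel of $R_\lambda^k$ is dominated by a multiple of that of $(1-c'\Delta)^{-k}$, uniformly in $\lambda$. For $k=d$ it is $O(e^{-c''|x-y|})$. For all $k\geq1$, $R_\lambda^k$ maps $L^p$ to $L^q$ when (\ref{eucl}) holds, by the inequalities of Young and Hardy--Littlewood--Sobolev. Note here that (\ref{eucl}) forces $p<2<q$, and also $p>1$, $q<\infty$ if $d\geq3$.

Taking $m=d$ in (\ref{iter}), we see that $(P_\lambda-z)^{-1}:L^p\to L^q$ is uniformly bounded for $|z|=1$, $\re z\leq|\im z|$. By (\ref{scaling}) and complex conjugation, Theorem \ref{th1} is thus reduced to a uniform $L^p\to L^q$ bound for $(P_\lambda-z)^{-1}$ when
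\begin{equation}\label{range}
0<\lambda\leq\Lambda^{1/2},\qquad z=1+i\gamma,\quad 0<\gamma\leq1 .
\end{equation}
The remainders will be handled by the next proposition. Its $L^2$ part is essentially known \cite{BR,BB}; we include a short proof for our operator.

\begin{prop}\label{lap}
As $\lambda\to0$, $\|R_\lambda-R_0\|_{L^2\to H^1}\to0$. Moreover, uniformly under (\ref{range}), the operator $\scal{x}^{-1}(P_\lambda-z)^{-1}\scal{x}^{-1}$ is bounded on $L^2$, and from $L^p$ to $L^q$ if (\ref{eucl}) holds.
\end{prop}

\begin{proof}
The function $\omega_\lambda=\scal{x/\lambda}^{-\mu}$ tends to $0$ in $L^r$ for large finite $r$. By Sobolev embedding, $\|\omega_\lambda\nabla R_0\|_{L^2\to L^2}\to0$. The identity $R_\lambda-R_0=R_\lambda\dv\,(G(x/\lambda)-I_d)\nabla R_0$ gives the first claim, and then $\|\omega_\lambda\nabla R_\lambda\|_{L^2\to L^2}\to0$.

Let $A$ be the generator of dilations. Since
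$$ i[P_\lambda,A]=2P_\lambda+\dv\big((x\cdot\nabla G)(x/\lambda)\nabla\big), $$
there is $\lambda_1>0$ such that $i[P_\lambda,A]\geq1$ on the range of $\one_{[3/4,2]}(P_\lambda)$ for $\lambda\leq\lambda_1$. Also
$$ e^{i\tau A}R_\lambda e^{-i\tau A}=\big(1-e^{-2\tau}\dv G(e^\tau x/\lambda)\nabla\big)^{-1} $$
is smooth in $\tau$ in operator norm, with bounds independent of $\lambda$.

Mourre's theorem \cite{Mo,Ge} states that if $H$ is of class $C^2(A)$ and satisfies a strict Mourre estimate on an interval, then $\scal{A}^{-1}(H-z)^{-1}\scal{A}^{-1}$ is uniformly bounded for non real $z$ with $\re z$ in a compact subset of its interior. We apply it to $\bigoplus_jP_{\lambda^{(j)}}$ and $\bigoplus_jA$, for an arbitrary sequence $\lambda^{(j)}$ in $(0,\lambda_1]$. This bounds $\scal{A}^{-1}(P_\lambda-z)^{-1}\scal{A}^{-1}$ uniformly for $\lambda\leq\lambda_1$.

Since $[P_\lambda,x_j]:H^1\to H^{-1}$ is uniformly bounded, so is $x_jR_\lambda\scal{x}^{-1}:L^2\to H^1$, and hence so is $\scal{A}R_\lambda\scal{x}^{-1}$ on $L^2$. Now (\ref{iter}) with $m=1$ gives the $L^2$ bound for $\lambda\leq\lambda_1$. For $\lambda_1\leq\lambda\leq\Lambda^{1/2}$, it is the usual limiting absorption principle for $P$ on $[\lambda_1^2,\Lambda]$, which holds since $P$ has no positive eigenvalue \cite{Mo,KT}. The $L^p\to L^q$ bound follows from (\ref{iter}) with $m=d$.
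\end{proof}

\section{Oscillatory kernels with one phase}\label{secone}

From now on $0<\mu\leq1$ and $n=d-1$. We write $x=(t,x')$ and $y=(s,y')$ in $\Ra\times\Ra^n$, and set
$$ e=(1,0,\dots,0),\qquad B_k=\{\xi\in\Ra^d:\ |\xi-e|<k\delta\}, $$
where $\delta>0$ is small and depends only on $d$. The class $S^m$ consists of the functions on $\Ra^d\times B_{10}$ with $|\partial_x^\alpha\partial_\xi^\beta a|\leq C_{\alpha\beta}\scal{x}^{m-|\alpha|}$. An \emph{amplitude} is an element of $S^0$ which vanishes for $\xi\notin B_9$.

\begin{defi}
A phase $\phi=x\cdot\xi+\psi(x,\xi)$ is admissible if $\psi\in S^1$ is real and
\begin{align}
|\nabla_x\partial_\xi^\beta\psi|&\leq\delta/2, && |\beta|\leq2, \label{ph1}\\
|\partial_x^\alpha\partial_\xi^\beta\psi|&\leq C_{\alpha\beta}\scal{t}\scal{x}^{1-\mu-|\alpha|}, && |\alpha|\geq2,\ \text{all }\beta. \label{ph2}
\end{align}
\end{defi}

Implicit constants will depend on phases and amplitudes only through the constants in these definitions. We shall often use that the $\xi$ derivatives of $\psi(x,\xi)-\psi(y,\xi)$ are $O(|x-y|)$, and are at most $\delta|x-y|$ up to order $2$.

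The stationary phase estimate will be used in the following form.

\begin{lemm}\label{stat}
Let $a\in C_0^\infty(\Ra^m)$ be supported in a union of $k$ convex open sets. Let $\Psi$ be real and smooth on this union, with $\|\Psi''-\mathcal H\|\leq(2\|\mathcal H^{-1}\|)^{-1}$ for a constant invertible matrix $\mathcal H$. Then $|\int e^{i\Psi}a|\leq C$, where $C$ depends only on $m$, $k$, $\|\mathcal H^{-1}\|$ and the sup norms of finitely many derivatives of $a$ and $\Psi''$.
\end{lemm}

\begin{proof}
Integrating by parts with $\scal{\nabla\Psi}^{-2}(1-i\nabla\Psi\cdot\nabla)$, we bound the integral by $C\int_{\supp a}\scal{\nabla\Psi}^{-m-1}$. On each convex set, $|\nabla\Psi(u)-\nabla\Psi(v)|\geq(2\|\mathcal H^{-1}\|)^{-1}|u-v|$, so $\nabla\Psi$ can be taken as a new variable.
\end{proof}

Suppose that the sphere $|\xi|^2=E$ meets $B_{10}$. The intersection is parametrized by $\xi=(\sqrt{E-|\eta|^2},\eta)$, with $\eta$ in a ball of $\Ra^n$ of center $0$ and radius at most $10\delta$. Given an admissible phase and two amplitudes, we set, with this value of $\xi$,
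\begin{equation}\label{defW}
\begin{split}
U_ag(x)&=\int e^{i\phi(x,\xi)}a(x,\xi)g(\eta)\,d\eta,\\
W(x,y)&=\int e^{i(\phi(x,\xi)-\phi(y,\xi))}a(x,\xi)\overline{b(y,\xi)}\,d\eta .
\end{split}
\end{equation}
Thus $W$ is the kernel of $U_aU_b^*$. We write $U_a(t)g=U_ag(t,\cdot)$. All estimates below are uniform in $E$.

\begin{lemm}\label{disp}
\emph{(i)} We have $|W(x,y)|\lesssim\scal{x-y}^{-n/2}$. If $|x'-y'|\geq|t-s|$, then $W(x,y)=O(\scal{x-y}^{-\infty})$.

\noindent\emph{(ii)} The operators $U_a(t)$ are uniformly bounded on $L^2(\Ra^n)$, and $U_a$ is bounded from $L^2(\Ra^n)$ to $L^r(\Ra^d)$ for $r\geq q_0$. For $2\leq r\leq q_0$ and any interval $I$,
$$ \|U_ag\|_{L^r(I\times\Ra^n)}\lesssim|I|^{\sigma(r)/2}\|g\|_{L^2}. $$
\end{lemm}

\begin{proof}
The $\eta$ gradient of the phase of $W$ is $x'-y'+O(\delta|x-y|)$, so integrations by parts give the rapid decay. If $|x'-y'|\leq|t-s|$ and $|t-s|\geq1$, the Hessian is $-(t-s)(I_n+O(\delta))$, and we apply Lemma \ref{stat} in the variable $|t-s|^{1/2}\eta$. This proves (i).

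By (i) and Schur's test, $U_a(t)U_a(t)^*$ is uniformly bounded on $L^2$, and hence so is $U_a(t)$. Interpolating with (i), we get $\|U_a(t)U_a(s)^*\|_{L^{p_0}\to L^{q_0}}\lesssim|t-s|^{-n/(n+2)}$. The Hardy--Littlewood--Sobolev inequality in $t$ shows that $U_aU_a^*$ maps $L^{p_0}(\Ra^d)$ to $L^{q_0}(\Ra^d)$, which is the case $r=q_0$. The cases $r=2$ and $r=\infty$ are clear, and the others follow by interpolation.
\end{proof}

Let $\mathcal R$ be the set of pairs $(p,q)$ with $p',q>2d/n$ and $\sigma(p')+\sigma(q)\leq0$. In the coordinates $(1/p',1/q)$, it is the convex hull of the two segments
\begin{equation}\label{axes}
\{p=1,\ q>2d/n\},\qquad\{q=\infty,\ p'>2d/n\}
\end{equation}
and of the open segment $\Sigma$ with endpoints $\frac nd(\frac1{q_0},\frac12)$ and $\frac nd(\frac12,\frac1{q_0})$. On $\Sigma$ we have $\sigma(p')+\sigma(q)=0$. In this section and the next, $T$ and $L$ range over $\{1,2,4,\dots\}$. We put $I_1=(0,2]$ and $I_T=(T,2T]$ for $T\geq2$.

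\begin{prop}\label{ret}
The operator $W^{\rm ret}$ with kernel $\one_{t>s}W(x,y)$ is bounded from $L^p$ to $L^q$ for all $(p,q)\in\mathcal R$.
\end{prop}

\begin{proof}
On (\ref{axes}) this follows from Lemma \ref{disp} (i), so it suffices to consider $\Sigma$. Let $W^T$ have kernel $\one_{I_T}(t-s)W(x,y)$. Its $L^1\to L^\infty$ norm is $O(T^{-n/2})$. By Lemma \ref{disp} (ii),
$$ \|W^Tf(t,\cdot)\|_{L^2}\lesssim\|f\|_{L^{p_0}((t-I_T)\times\Ra^n)}, $$
so Young's inequality gives $\|W^T\|_{L^{p_0}\to L^2}\lesssim T^{1/2}$. As in \cite{Bou}, for sets $X,Y$ of finite measure we obtain
\begin{align*}
|(W^{\rm ret}\one_Y,\one_X)|&\lesssim\sum_T\min\big(T^{-\frac n2}|Y||X|,\ T^{\frac12}|Y|^{\frac1{p_0}}|X|^{\frac12}\big)\\
&\lesssim|Y|^{1-\frac n{dq_0}}|X|^{1-\frac n{2d}} .
\end{align*}
This is the restricted weak type estimate at one endpoint of $\Sigma$. The same argument for the adjoint gives the other endpoint. Since $p<q$ on $\Sigma$, the Marcinkiewicz theorem concludes the proof.
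\end{proof}

\section{Crossing a hyperplane}\label{seccross}

We now compose two kernels with different phases. Let $W_1,W_2$ be of the form (\ref{defW}), with admissible phases $\phi_1,\phi_2$; their amplitudes and energies may also differ. For $c\in\Ra$, let $\mathcal T_c$ be the operator with kernel
$$ \mathcal T_c(x,y)=\one_{s<c<t}\int_{\Ra^n}W_1\big(x,(c,w)\big)W_2\big((c,w),y\big)\,dw . $$

\begin{prop}\label{cross}
If $(p,q)\in\mathcal R$ satisfies (\ref{lens}), then $\|\mathcal T_c\|_{L^p\to L^q}\lesssim\scal{c}^n$.
\end{prop}

The proof occupies the whole section. For $g\in L^2(\Ra^n)$, set
\begin{align*}
V_{1,T}\,g(x)&=\one_{I_T}(t-c)\int W_1\big(x,(c,w)\big)g(w)\,dw,\\
V_{2,L}\,g(y)&=\one_{I_L}(c-s)\int W_2\big((c,w),y\big)g(w)\,dw .
\end{align*}
Then $\mathcal T_c=\sum_{T,L}V_{1,T}V_{2,L}^\top$, where $\top$ denotes transposition. By Lemma \ref{disp}, for $j=1,2$ and $2\leq r\leq\infty$,
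\begin{equation}\label{V}
\|V_{j,T}\|_{L^2\to L^r}\lesssim T^{\max(\sigma(r),0)/2},\qquad \|V_{j,T}\|_{L^1\to L^\infty}\lesssim T^{-n/2}.
\end{equation}
The same lemma shows that $\sum_TV_{j,T}$ maps $L^2$ to $L^r$ for $r\geq q_0$. This settles the case $\sigma(p'),\sigma(q)\leq0$. We may therefore assume that one of these two numbers is positive. By (\ref{lens}), the other is negative.

It is enough to sum over an arbitrary finite set of pairs with $L\leq T$. Indeed, $W(-y,-x)$ is again of the form (\ref{defW}), with the admissible phase $-\phi(-x,\xi)$. So transposition followed by $x\mapsto-x$ exchanges $T$ and $L$, and replaces $c$ by $-c$ and $(p,q)$ by $(q',p')$. Our assumptions are invariant under this change.

We shall use the following form of Schur's test. Suppose that the term of index $(T,L)$ of a sum acts from the slab $\{c-s\in I_L\}$ to the slab $\{t-c\in I_T\}$, with $L^p\to L^q$ norm at most $m_{T,L}$. If the matrix $(m_{T,L})$ has bounded row and column sums, then the sum is bounded from $L^p$ to $L^q$, because the slabs are disjoint and $\ell^p\subset\ell^q$.

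Fix $\kappa\in C_0^\infty(\Ra^n,[0,1])$, equal to $1$ for $|w|\leq1$ and to $0$ for $|w|\geq2$. With a large constant $M$, define
$$ \ell=L^{\frac1{1+\mu}},\qquad \kappa_L(w)=\kappa\Big(\frac{w}{M\scal{c}\ell}\Big), $$
$$ \mathcal T^{\rm in}_{T,L}=V_{1,T}\,\kappa_L\,V_{2,L}^\top,\qquad \mathcal T^{\rm out}_{T,L}=V_{1,T}(1-\kappa_L)V_{2,L}^\top . $$

\subsection{The outer part}

\begin{lemm}\label{nofocus}
If $M$ is large enough, then $|\mathcal T^{\rm out}_{T,L}(x,y)|\lesssim T^{-n/2}$ for all $L\leq T$ and all $c$.
\end{lemm}

\begin{proof}
Put $t_1=t-c\in I_T$ and $t_2=c-s\in I_L$. By Lemma \ref{disp} (i), $W_1=O(T^{-n/2})$, and $W_2$ is uniformly integrable in $w$ over $\{|w-y'|\geq2L\}$. This settles the case $L=1$. For $L\geq2$, it allows us to insert the cutoff $\kappa((w-y')/2L)$. If $|x'-y'|\geq6T$, then $|x'-w|\geq t_1$ on the support of this cutoff, and the integral is $O(T^{-\infty})$. So we assume $|x'-y'|\leq6T$.

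We are left with an integral in $(\eta_1,w,\eta_2)\in\Ra^{3n}$, with phase
$$ \Psi=\phi_1(x,\xi_1)-\phi_1((c,w),\xi_1)+\phi_2((c,w),\xi_2)-\phi_2(y,\xi_2), $$
where $\xi_j=(\sqrt{E_j-|\eta_j|^2},\eta_j)$. The support of the integrand is covered by the $2n$ convex sets on which $\eta_1,\eta_2$ lie in their balls and
$$ |w-y'|<5L,\qquad \pm w_k>\frac{M\scal{c}\ell}{2\sqrt n} . $$
On these sets, $|x-(c,w)|\leq12t_1$ and $|y-(c,w)|\leq6t_2$. Hence (\ref{ph1}) gives, with constants depending only on $d$,
$$ \partial^2_{\eta_j}\Psi=-t_j\big(I_n+O(\delta)\big),\qquad \partial_w\partial_{\eta_j}\Psi=(-1)^jI_n+O(\delta),\qquad \partial_{\eta_1}\partial_{\eta_2}\Psi=0 . $$
For all $\beta\neq0$ we also have $\partial_{\eta_j}^\beta\Psi=O(t_j)$ and $\partial_w\partial^\beta_{\eta_j}\Psi=O(1)$. Finally, since $\ell^{1+\mu}=L$ and $\ell\geq L^{1/2}$, (\ref{ph2}) gives
$$ |\partial_w^\alpha\partial_{\eta_j}^\beta\Psi|\lesssim\scal{c}\,(M\scal{c}\ell)^{1-\mu-|\alpha|}\leq M^{-1}L^{-|\alpha|/2},\qquad|\alpha|\geq2 . $$

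We pass to the variables $(t_1^{1/2}\eta_1,\ t_2^{-1/2}w,\ t_2^{1/2}\eta_2)$, which produces the factor $t_1^{-n/2}$. In these variables all derivatives of the amplitude and of $\Psi''$ are bounded, and
$$ \Psi''=\begin{pmatrix}-1&-\varrho&0\\-\varrho&0&1\\0&1&-1\end{pmatrix}\otimes I_n+O(\delta)+O(M^{-1}),\qquad \varrho=(t_2/t_1)^{1/2}\leq\sqrt2 . $$
The $3\times3$ matrix has determinant $1+\varrho^2$, so its inverse is bounded by an absolute constant. Lemma \ref{stat} applies when $\delta$ is small and $M$ is large.
\end{proof}

We deduce that $\sum_{L\leq T}\mathcal T^{\rm out}_{T,L}$ is bounded for all pairs in $\mathcal R$. By (\ref{V}), the $L^1\to L^2$ and $L^2\to L^\infty$ norms of $\mathcal T^{\rm out}_{T,L}$ are $O(T^{1/2})$. Interpolation with Lemma \ref{nofocus} gives the bounds $T^{d/q-n/2}$ and $T^{d/p'-n/2}$ on the two segments (\ref{axes}). These are summable over $L\leq T$.

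Next, a point of $\Sigma$ can be written $(1/p',1/q)=\vartheta(1/r_2,1/r_1)$ with $0<\vartheta<1$ and $2\leq r_1,r_2<q_0$. By (\ref{V}), the $L^{r_2'}\to L^{r_1}$ norm of $\mathcal T^{\rm out}_{T,L}$ is $O(T^{\sigma(r_1)/2}L^{\sigma(r_2)/2})$. Interpolation with Lemma \ref{nofocus} gives
$$ \|\mathcal T^{\rm out}_{T,L}\|_{L^p\to L^q}\lesssim T^{\frac{\vartheta\sigma(r_1)-(1-\vartheta)n}2}L^{\frac{\vartheta\sigma(r_2)}2}=(L/T)^{\frac{\vartheta\sigma(r_2)}2}, $$
since the two exponents add up to $(\sigma(p')+\sigma(q))/2=0$. As $\sigma(r_2)>0$, Schur's test applies. The rest of $\mathcal R$ follows by convexity.

\subsection{The inner part}

Let $N_r(T)$ be the larger of the $L^2\to L^r$ norms of $V_{j,T}\one_{\supp\kappa_L}$, $j=1,2$. Then
$$ \|\mathcal T^{\rm in}_{T,L}\|_{L^p\to L^q}\leq N_q(T)\,N_{p'}(L). $$
By (\ref{V}) and the Cauchy--Schwarz inequality, $N_\infty(T)\lesssim\scal{c}^{n/2}(\ell/T)^{n/2}$. Interpolating with $N_{q_0}(T)\lesssim1$, we get
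\begin{equation}\label{N1}
N_r(T)\lesssim\scal{c}^{n/2}(T/\ell)^{\sigma(r)},\qquad r\geq q_0 .
\end{equation}
For $2d/n<r<q_0$, we either use (\ref{V}) directly or interpolate between $N_\infty(T)$ and $N_2(T)\lesssim T^{1/2}$. This gives
\begin{equation}\label{N2}
N_r(T)\lesssim\scal{c}^{n/2}\ell^{\sigma(r)}\min\Big((T/\ell^2)^{\frac{\sigma(r)}2},\ (\ell^2/T)^{\frac n2-\frac dr}\Big),
\end{equation}
where both exponents inside the minimum are positive.

Recall that $L/\ell=\ell^\mu$. If $\sigma(q)>0>\sigma(p')$, then (\ref{N1}) and (\ref{N2}) give, for some $\nu>0$,
$$ N_q(T)N_{p'}(L)\lesssim\scal{c}^n\,\ell^{\sigma(q)+\mu\sigma(p')}\min(T/\ell^2,\ell^2/T)^\nu . $$
If $\sigma(p')>0>\sigma(q)$, they give
$$ N_q(T)N_{p'}(L)\lesssim\scal{c}^n\,\ell^{\sigma(p')+\mu\sigma(q)}(L/T)^{|\sigma(q)|}. $$
By (\ref{lens}), the first power of $\ell$ is at most $1$ in both cases. The remaining factors have bounded row and column sums over $L\leq T$, since $T$, $L$ and $\ell^2$ run through geometric sequences. Schur's test completes the proof of Proposition \ref{cross}. \qed

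\section{A parametrix near one direction}\label{secpar}

Fix $\zeta_0\in C_0^\infty(\Ra^d,[0,1])$, equal to $1$ for $|x|\leq1$, and set
$$ H=(1-\zeta_0)\big(G(x/\lambda)-I_d\big),\qquad \widetilde P=-\dv\big((I_d+H)\nabla\big). $$
For $\lambda\leq\Lambda^{1/2}$, $H$ stays in a bounded subset of $S^{-\mu}$. Everything in this section is uniform under (\ref{range}).

We put $N=3d$ and $t_\pm=\max(\pm t,0)$. We call an operator \emph{quasilocal} if its kernel is $O(\scal{x-y}^{-\infty})$, and \emph{negligible} if its kernel is $O(\scal{x}^{-d-2}\scal{y}^{-n/2})$. A kernel which is $O(\scal{x}^{-N}\scal{x-y}^{-n/2})$ is negligible.

\subsection{Incoming and outgoing waves}

The next two lemmas are a version of the Isozaki--Kitada construction \cite{IK,BT}. We solve the eikonal equation by iteration, as in \cite{Ya}; this also yields (\ref{ph2}) in the borderline case $\mu=1$.

\begin{lemm}\label{wkb}
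There are admissible phases $\phi_\pm$ and symbols $a_\pm,r_\pm\in S^0$, with $1/a_\pm\in S^0$, such that
$$ (\widetilde P-|\xi|^2)(e^{i\phi_\pm}a_\pm)=e^{i\phi_\pm}r_\pm,\qquad |\partial_\xi^\beta r_\pm|\leq C_\beta\scal{t_\mp}^{2N}\scal{x}^{-2N}. $$
\end{lemm}

\begin{proof}
We treat the sign $+$; the other follows by $x\mapsto-x$ and complex conjugation. We first work on $\Omega=\{t>-|x|/2\}$. For $x\in\Omega$, $\xi\in B_{10}$ and $\tau\geq0$, we have $x+\tau\xi\in\Omega$ and $|x+\tau\xi|\gtrsim|x|+\tau$. So if $g\in S^{-\nu}$ on $\Omega$, with $\nu>0$, the function
$$ \mathcal Ig(x,\xi)=-\int_0^\infty\big(g(x+\tau\xi,\xi)-g(e+\tau\xi,\xi)\big)\,d\tau $$
vanishes at $x=e$ and satisfies $\xi\cdot\nabla_x\mathcal Ig=g$ and $\nabla_x\mathcal Ig\in S^{-\nu}$.

For a complex function $\varphi$, let $v=\nabla_x\varphi$ and $\Phi=x\cdot\xi+\varphi$. Then $e^{-i\Phi}(\widetilde P-|\xi|^2)e^{i\Phi}=2\xi\cdot v+\mathcal N(v)$, where
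$$ \mathcal N(v)=v\cdot v+H(\xi+v)\cdot(\xi+v)-i\dv\big(v+H(\xi+v)\big). $$
Define $\varphi_0=0$, $v_k=\nabla_x\varphi_k$ and $\varphi_{k+1}=-\frac12\mathcal I\mathcal N(v_k)$. Since $\mu\leq1$, induction gives
$$ v_k\in S^{-\mu},\qquad \im v_k\in S^{-1-\mu},\qquad v_{k+1}-v_k\in S^{-(k+1)\mu}. $$
Fix $k\geq2N/\mu$. Then $2\xi\cdot v_k+\mathcal N(v_k)=2\xi\cdot(v_k-v_{k+1})\in S^{-2N}$. Integrating $v_k$ from $e$, we also get $\varphi_k\in S^{1-\mu/2}$ and $\im\varphi_k\in S^0$.

Let $\Theta(x)$ be a real cutoff supported in $\Omega\cap\{|x|\geq R\}$, equal to $1$ near $Z=\{t\geq-|x|/4,\ |x|\geq2R\}$, and bounded in $S^0$ uniformly in $R\geq1$. Set
$$ \phi_+=x\cdot\xi+\Theta\re\varphi_k,\qquad a_+=\exp(-\Theta\im\varphi_k). $$
The left side of (\ref{ph1}) is $O(R^{-\mu/2})$, and we fix $R$ so that (\ref{ph1}) holds. On $Z$, we have just proved (\ref{ph2}) and the bound on $r_+$. Outside $Z$ we have $\scal{x}\lesssim\scal{t_-}$, so both follow from $\Theta\varphi_k\in S^1$ and $r_+\in S^0$.
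\end{proof}

For an admissible phase and an amplitude, let
$$ J_\phi(a)f(x)=(2\pi)^{-d}\int e^{i\phi(x,\xi)}a(x,\xi)\widehat f(\xi)\,d\xi . $$
For $1\leq k\leq8$, fix $\chi_k\in C_0^\infty(B_{k+1})$ equal to $1$ on $B_k$.

\begin{lemm}\label{calc}
\emph{(i)} Let $a,1/a\in S^0$, $2\leq k\leq8$ and $\chi\in C_0^\infty(B_{k-1})$. There is an amplitude $b$ such that $\scal{x}^N\big(J_\phi(a\chi_k)J_\phi(b)^*-\chi(D)\big)$ is quasilocal.

\noindent\emph{(ii)} If an amplitude $a$ vanishes for $\xi\notin B_3$, then $(1-\chi_4(D))J_\phi(a)=J_\phi(\tilde a)$ for an amplitude $\tilde a\in S^{-N}$.
\end{lemm}

\begin{proof}
(i) Let $b\in S^{-j}$ be an amplitude. The kernel of $J_\phi(a\chi_k)J_\phi(b)^*$ is $O(\scal{x-y}^{-\infty})$ by integration by parts, so only the region $|x-y|\leq\scal{x}/2$ matters. There we write
$$ \phi(x,\xi)-\phi(y,\xi)=(x-y)\cdot\Xi,\qquad \Xi=\int_0^1\nabla_x\phi\big(y+\tau(x-y),\xi\big)\,d\tau . $$
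By (\ref{ph1}), we can take $\Xi$ as a new variable. Each $x$ or $y$ derivative of the new amplitude gains a factor $\scal{x}^{-1}$. A Taylor expansion at $y=x$ shows that the operator is $(c_0+c_1)(x,D)$, up to $\scal{x}^{-N}$ times a quasilocal operator. Here $c_1\in S^{-j-1}$,
$$ c_0(x,\nabla_x\phi)=a\chi_k\bar b\,|\det\partial_x\partial_\xi\phi|^{-1}, $$
and $c_0,c_1$ are supported in the image of $\supp b$ under $(x,\xi)\mapsto(x,\nabla_x\phi)$. By (\ref{ph1}), any $c_0\in S^{-j}$ supported in $\Ra^d\times\supp\chi$ arises in this way. We start with $c_0=\chi$ and remove the errors $c_1$ in $N$ steps.

(ii) We have $\tilde a=a-\int\check\chi_4(h)e^{-ih\cdot\nabla_x\phi(x,\xi)}F(h)\,dh$, where $\check\chi_4$ is the inverse Fourier transform of $\chi_4$ and
$$ F(h)=e^{i(\phi(x-h,\xi)-\phi(x,\xi)+h\cdot\nabla_x\phi(x,\xi))}a(x-h,\xi). $$
This function satisfies $|\partial_h^\alpha F|\lesssim\scal{h}^{|\alpha|}\scal{x}^{-|\alpha|/2}$. Expand it at $h=0$. Since $\chi_4=1$ near $\nabla_x\phi(x,\xi)$ for $\xi\in B_3$, the Taylor polynomial contributes exactly $a$ to the integral. Thus $\tilde a=O(\scal{x}^{-\infty})$. All derivatives of $\tilde a$ are bounded, so they decay rapidly as well, by interpolation.
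\end{proof}

We now set
$$ K_\phi(a,b)=J_\phi(a)(-\Delta-z)^{-1}J_\phi(b)^* . $$
For fixed $z$, its kernel is $O(\scal{x-y}^{-\infty})$ together with all derivatives. It therefore preserves the Schwartz space, which justifies the computations below. To get bounds uniform in $z$ we use, as in \cite{GH}, the difference of the resolvents at $z$ and $\bar z$.

\begin{lemm}\label{struct}
Up to a quasilocal operator,
$$ K_\phi(a,b)=\int\frac{2i\gamma}{(E-1)^2+\gamma^2}\,W_E^{\rm ret}\,dE , $$
where $W_E$ is of the form (\ref{defW}) at energy $E$. In particular, $K_\phi(a,b)$ is bounded from $L^p$ to $L^q$ for $(p,q)\in\mathcal R$. Its kernel is $O(\scal{x-y}^{-n/2})$, and it is $O(\scal{x-y}^{-\infty})$ outside $\{|x'-y'|<t-s\}$. If $|\partial_\xi^\beta a|\leq C_\beta\,\omega(x)$ for all $\beta$, these two bounds hold with the additional factor $\omega(x)$.
\end{lemm}

\begin{proof}
Write $K_z$ for the kernel, and $(|\xi|^2-z)^{-1}=i\int_0^\infty e^{-i\tau(|\xi|^2-z)}d\tau$. The $\xi$ gradient of $\phi(x,\xi)-\phi(y,\xi)-\tau|\xi|^2$ is
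$$ x-y-2\tau e+O\big(\delta(|x-y|+\tau)\big). $$
For $t\leq s$ its length is $\gtrsim|x-y|+\tau$. So $\one_{t\leq s}K_z$ is quasilocal, by integration by parts. Similarly, $\one_{t>s}K_{\bar z}$ is quasilocal. What remains is $\one_{t>s}(K_z-K_{\bar z})$. It takes the stated form in the variables $E=|\xi|^2$ and $\eta$, once the Jacobian is absorbed in $b$.

The weight in the $E$ integral has $L^1$ norm at most $2\pi$, so the bounds follow from Proposition \ref{ret} and Lemma \ref{disp}. The last assertion holds because, for fixed $x$, the kernel depends on $a$ only through $a(x,\cdot)$, and linearly.
\end{proof}

\subsection{Gluing the two waves}

\begin{prop}\label{param}
Let $\chi\in C_0^\infty(B_1)$. There is an operator $Q_\chi$, preserving the Schwartz space, such that $(\widetilde P-z)Q_\chi-\chi(D)$ is negligible. Moreover, $Q_\chi$ and $\nabla Q_\chi$ are bounded from $L^p$ to $L^q$ for all $(p,q)\in\mathcal R$ satisfying (\ref{lens}).
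\end{prop}

\begin{proof}
By Lemmas \ref{wkb} and \ref{calc} (i), we can choose $b_\pm$ so that
$$ K_-=K_{\phi_-}(a_-\chi_2,b_-),\qquad K_+=K_{\phi_+}(a_+\chi_8,b_+) $$
satisfy
\begin{align*}
(\widetilde P-z)K_-&=\chi(D)+\scal{x}^{-N}S_-+E_-,& E_-&=K_{\phi_-}(r_-\chi_2,b_-),\\
(\widetilde P-z)K_+&=\chi_6(D)+\scal{x}^{-N}S_++E_+,& E_+&=K_{\phi_+}(r_+\chi_8,b_+),
\end{align*}
with $S_\pm$ quasilocal.

Let $\rho(t)=\int_t^\infty\rho_0$, where $\rho_0\in\mathcal S(\Ra)$ has integral $1$ and Fourier transform supported in $(-\delta,\delta)$. Then $\rho=O(\scal{t_+}^{-\infty})$ and $1-\rho=O(\scal{t_-}^{-\infty})$. Multiplication by $\rho$ or by its derivatives enlarges Fourier supports by at most $\delta$. We define
$$ F=(1-\rho)\chi(D)-[\widetilde P,\rho]K_-,\qquad Q_\chi=\rho K_-+K_+F . $$
Observe that
\begin{equation}\label{comm}
[\widetilde P,\rho]K_-=\rho'K_{\phi_-}(a_1,b_-)+\rho''K_{\phi_-}(a_2,b_-),
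\end{equation}
with amplitudes $a_1,a_2$ vanishing for $\xi\notin B_3$. By Lemma \ref{struct},
\begin{equation}\label{F}
|F(x,y)|\lesssim\scal{t_-}^{-3N}\scal{x-y}^{-n/2}.
\end{equation}

\emph{The remainder.} A direct computation gives
\begin{align*}
(\widetilde P-z)Q_\chi-\chi(D)={}&\rho\scal{x}^{-N}S_-+\rho E_-+\scal{x}^{-N}S_+F\\
&+(\chi_6(D)-1)F+E_+F .
\end{align*}
The first three terms are negligible by Lemmas \ref{wkb} and \ref{struct} and by (\ref{F}). For the fourth one, the Fourier support of $\rho$ gives
$$ (1-\chi_6(D))(1-\rho)\chi(D)=0,\qquad (1-\chi_6(D))\rho^{(j)}\chi_4(D)=0 . $$
So it is negligible by (\ref{comm}), Lemma \ref{calc} (ii) and Lemma \ref{struct}. For the last term, Lemma \ref{struct} gives
\begin{align*}
|E_+(x,y)|&\lesssim\scal{t_-}^{2N}\scal{x}^{-2N}\big(\scal{x-y}^{-3N}+\one_{|x'-y'|<t-s}\big)\\
&\lesssim\scal{s_-}^{3N}\scal{x}^{-N}\scal{y}^{-N}.
\end{align*}
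Here we used Peetre's inequality, and the fact that $|x'-y'|<t-s$ implies $t_-\leq s_-$ and $\scal{y}\lesssim\scal{x}\scal{s_-}$. Together with (\ref{F}), this shows that $E_+F$ is negligible.

\emph{The $L^p\to L^q$ bound.} The terms $\rho K_-$ and $K_+(1-\rho)\chi(D)$ are covered by Lemma \ref{struct}. In $K_+\rho^{(j)}K_{\phi_-}(a_j,b_-)$, $j=1,2$, we decompose both factors by that lemma. Quasilocal operators are bounded on every Lebesgue space, so the products containing one of them are bounded by Proposition \ref{ret} and Young's inequality. The remaining product is an integral, against a measure of bounded mass in the two energies, of operators
$$ W_1^{\rm ret}\rho^{(j)}W_2^{\rm ret}=\int_\Ra\rho^{(j)}(c)\,\mathcal T_c\,dc . $$
Since $\rho^{(j)}\in\mathcal S(\Ra)$, Proposition \ref{cross} bounds them. The same proof applies to $\nabla Q_\chi$, because $\nabla K_\phi(a,b)=K_\phi(ia\nabla_x\phi+\nabla_xa,b)$.
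\end{proof}

\section{Proofs of the results}

\subsection{Proof of Theorem \ref{th1}}

By Section \ref{secresc}, we may assume (\ref{range}). Write $1=\chi_\infty+\sum_j\chi^{(j)}$, where the sum is finite, each $\chi^{(j)}$ is smooth and compactly supported in a rotated copy of $B_1$, and $\chi_\infty$ vanishes near the unit sphere. After a rotation, Proposition \ref{param} applies to each $\chi^{(j)}$.

Let $\zeta\in C_0^\infty(\Ra^d)$ equal $1$ on a large ball containing a neighborhood of $\supp\zeta_0$. On the support of $(1-\zeta(x))\chi_\infty(\xi)$ we have $|(I_d+H)\xi\cdot\xi-z|\gtrsim\scal{\xi}^2$. The elliptic parametrix construction gives a pseudodifferential operator $Q_\infty$, whose symbol has derivatives $\partial_x^\alpha\partial_\xi^\beta$ of size $O(\scal{x}^{-|\alpha|}\scal{\xi}^{-2-|\beta|})$, such that
$$ (\widetilde P-z)Q_\infty-(1-\zeta)\chi_\infty(D) $$
is negligible. Being of order $-2$, $Q_\infty$ maps $L^p$ to $L^q$ under (\ref{eucl}), and $Q_\infty$, $\nabla Q_\infty$ are bounded on every Lebesgue space. Set
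$$ \widetilde Q=Q_\infty+\sum_jQ_{\chi^{(j)}},\qquad Q=(1-\zeta)\widetilde Q,\qquad \mathcal E=I-(P_\lambda-z)Q . $$
Then $Q$ is bounded from $L^p$ to $L^q$. Since $P_\lambda=\widetilde P$ near $\supp(1-\zeta)$, we have, up to a negligible operator,
$$ \mathcal E=\zeta+\zeta(1-\zeta)\chi_\infty(D)+[\widetilde P,\zeta]\widetilde Q . $$

It follows that $\scal{x}\mathcal E$ is bounded on $L^p$. For the negligible part this is because $\scal{y}^{-n/2}\in L^{p'}$. For the commutator it follows from the bounds on $Q_\infty$, $Q_{\chi^{(j)}}$ and their gradients, as $\zeta$ has compact support and $p\leq q$. The pair $(q',p')$ also satisfies (\ref{eucl}) and (\ref{lens}). Hence $Q$ maps $L^{q'}$ to $L^{p'}$, and $\scal{x}\mathcal E$ is bounded on $L^{q'}$.

Let $R(z)=(P_\lambda-z)^{-1}$. On the Schwartz space, $R(z)=Q+R(z)\mathcal E$. Moreover, $R(z)$ is symmetric for the bilinear pairing $\scal{f,g}=\int fg$. Therefore, for $f,g\in\mathcal S(\Ra^d)$,
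$$ \scal{R(z)f,g}=\scal{Qf,g}+\scal{\mathcal Ef,Qg}+\scal{R(z)\mathcal Ef,\mathcal Eg}. $$
Each term is $O(\|f\|_{L^p}\|g\|_{L^{q'}})$, the last one by Proposition \ref{lap}. \qed

\subsection{Proof of Theorem \ref{th2}}\label{seclens}

If (\ref{main}) holds, then by (\ref{scaling}) the operators $(P_\lambda-z)^{-1}:L^p\to L^q$ are uniformly bounded for $|z|=1$, $z\neq1$ and small $\lambda$. By the first claim of Proposition \ref{lap}, the bound passes to $(-\Delta-z)^{-1}$. The Euclidean result quoted in the introduction then gives (i).

For (ii), it suffices to prove the lower bound. Indeed, it shows that the first condition in (\ref{lens}) is necessary, and the second follows by transposition.

\medskip

\emph{The metric.} Let $\ell$ be a large power of $2$, and set
$$ \theta=\ell^{-\mu},\qquad L=\ell^{1+\mu},\qquad r=\big((t+L)^2+|x'|^2\big)^{1/2}. $$
Let $\vartheta\in C^\infty(\Ra,[0,1])$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$, and let $\kappa$ be as in Section \ref{seccross}. The phase
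$$ S=t+\big(1-\vartheta(t/\ell)\big)(r-L-t) $$
equals $r-L$ for $t\leq\ell$, and $t$ for $t\geq2\ell$. Since $r-L-t=|x'|^2/(r+L+t)$, we have
\begin{equation}\label{S}
\ell^{-1}S(\ell x)=t+O(\theta)\quad\text{in }C^\infty\big(\{0\leq t\leq3,\ |x'|\leq2\}\big).
\end{equation}
Hence $g_\ell=\kappa(x'/\ell)(|\nabla S|^{-2}-1)$ is supported in $\{\ell\leq t\leq2\ell,\ |x'|\leq2\ell\}$ and satisfies $|\partial^\alpha g_\ell|\leq C_\alpha\ell^{-\mu-|\alpha|}$. With $o_\ell=(0,10\ell,0,\dots,0)$ and $\ell_0$ large, define
$$ G(x)=\Big(1+\sum_{\ell\geq\ell_0}g_\ell(x-o_\ell)\Big)I_d , $$
the sum being over powers of $2$. The cylinders $o_\ell+\{|x'|\leq2\ell\}$ are pairwise disjoint, and $|x|\approx\ell$ on the support of the term of index $\ell$. So $G$ satisfies (\ref{hyp}).

We now fix $\ell$ and move the origin to $o_\ell$. On the whole cylinder $\{|x'|\leq\ell\}$, away from $r=0$, we then have $G\nabla S\cdot\nabla S=1$.

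\medskip

\emph{The beam.} Put $a=0$ for $t\leq-L$, and
$$ a=(\theta r)^{-n/2}\,\kappa\Big(\frac{8x'}{\theta(t+L)}\Big),\qquad -L<t\leq\ell . $$
In this region $|\partial^\alpha a|\lesssim(\theta r)^{-n/2-|\alpha|}$. As $r^{n/2}a$ is constant along the rays issued from $(-L,0)$, the function $a$ solves
\begin{equation}\label{transp}
2G\nabla S\cdot\nabla a+\dv(G\nabla S)\,a=0 .
\end{equation}
We extend $a$ to $t\geq\ell$ by solving (\ref{transp}). By (\ref{S}), after dilation by $\ell$, this equation differs from $2\partial_ta=0$ by coefficients which are $O(\theta)$ in $C^\infty$ for $1\leq t\leq2$ and vanish for $t\geq2$. Thus $\ell^{n/2}a(\ell x)=\kappa(8x')+O(\theta)$ in $C^2$ on $\{t\geq1\}$, and $a$ is supported in $\{|x'|\leq\ell/2\}$. For every $k\in\Ca$ we obtain, away from $r=0$,
$$ (P-k^2)(e^{ikS}a)=e^{ikS}Pa . $$

Fix $\lambda>0$ and a small $\epsilon>0$, and set
$$ r_0=\epsilon^{-1}\theta^{-2},\qquad T=\epsilon\ell^2,\qquad k=\lambda+i/T,\qquad z=k^2 . $$
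Since $2\mu<1+\mu<2$, we have $4r_0\leq L$ and $2\ell\leq L\leq T$ once $\ell$ is large in terms of $\epsilon$. On $\supp a$ we then have $|e^{ikS}|\lesssim1$, and $|e^{ikS}|=e^{-t/T}$ for $t\geq2\ell$. The Schwartz function $u=\vartheta(r/r_0)e^{ikS}a$ satisfies
$$ (P-z)u=f+h,\qquad f=[P,\vartheta(r/r_0)](e^{ikS}a),\qquad h=\vartheta(r/r_0)e^{ikS}Pa . $$
Below, constants depend on $\epsilon$ only when this is indicated.

The function $f$ is $O(r_0^{-1}(\theta r_0)^{-n/2})$, and its support has measure $O(r_0(\theta r_0)^n)$. Hence
\begin{equation}\label{f}
\|f\|_{L^p}\leq C_\epsilon\,\theta^{2+\frac n2-\frac{n+2}p}=C_\epsilon\,\ell^{-\mu\sigma(p')}.
\end{equation}
Next, $Pa$ is $O((\theta r)^{-n/2-2})$ for $t\leq\ell$, and $O(\ell^{-n/2-2})$ for $t\geq\ell$. Since $p_0(n/2+2)=n+2$, we get
$$ \|h\|_{L^{p_0}}^{p_0}\lesssim\int_{r_0}^\infty\frac{dr}{(\theta r)^2}+\frac T{\ell^2}=2\epsilon . $$
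Theorem \ref{th1} applies to the pair $(p_0,q_0)$, so $\|(P-z)^{-1}h\|_{L^{q_0}}\lesssim\epsilon^{1/p_0}$.

\medskip

\emph{Conclusion.} The tube $\mathcal C=\{T\leq t\leq2T,\ |x'|\leq\ell/8\}$ has measure $\approx\epsilon\ell^{n+2}$, and $|u|\gtrsim\ell^{-n/2}$ on $\mathcal C$. By H\"older's inequality, the mean of $|(P-z)^{-1}h|$ over $\mathcal C$ is
$$ O\big(\epsilon^{1/p_0}|\mathcal C|^{-1/q_0}\big)=O\big(\epsilon^{\frac2{d+1}}\ell^{-n/2}\big). $$
We fix $\epsilon$ so small that the mean of $|(P-z)^{-1}f|=|u-(P-z)^{-1}h|$ over $\mathcal C$ is still $\gtrsim\ell^{-n/2}$. Then
$$ \|(P-z)^{-1}f\|_{L^q}\gtrsim\ell^{-n/2}|\mathcal C|^{1/q}\geq c_\epsilon\,\ell^{\sigma(q)}. $$
With (\ref{f}), this bounds the $L^p\to L^q$ norm of $(P-z)^{-1}$ from below by $c_\epsilon\ell^{\sigma(q)+\mu\sigma(p')}$. Since $\im z=2\lambda/(\epsilon\ell^2)$ and $z\to\lambda^2$ as $\ell\to\infty$, the proof is complete. \qed

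\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

We may assume $\mu\leq1$. On the line $1/p-1/q=2/d$ we have $\sigma(p')+\sigma(q)=-2/d$, so (\ref{lens}) becomes
$$ (1-\mu)\max\big(\sigma(p'),\sigma(q)\big)\leq\frac{2\mu}d . $$
The pairs of Corollary \ref{cor1} are those on this line with $p',q>2d/(d-1)$. Over them, the supremum of $\max(\sigma(p'),\sigma(q))$ is $(d-1)/(2d)$. So they all satisfy (\ref{lens}) exactly when $(1-\mu)(d-1)\leq4\mu$. Corollary \ref{cor1} now follows from Theorems \ref{th1} and \ref{th2}.

At $p'=q=2d/(d-2)$ we have $\sigma(p')=\sigma(q)=-1/d$. Whatever $\mu$, Theorem \ref{th1} thus applies to nearby pairs of the same line, on both sides of this one. By real interpolation, $(P-z)^{-1}$ is uniformly bounded between the Lorentz spaces $L^{\frac{2d}{d+2},2}$ and $L^{\frac{2d}{d-2},2}$. By H\"older's inequality in Lorentz spaces, $w_2$ maps $L^2$ into the first space and $w_1$ maps the second into $L^2$. This proves Corollary \ref{cor2}. \qed

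\end{document}
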